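# Tight Approximation Bounds for Socially Fair $\ell_p$-Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time $O\big((L^{1/p}+2)^p+5^p\big)$-approximation algorithm for socially fair $\ell_p$-clustering with $\ell$ groups, where $L=\ln\ell/\ln\ln\ell$ and the hidden constant is absolute. The problem asks for $k$ centers that minimize the largest, over all groups, weighted sum of $p$-th powers of distances to the centers. The best previous ratio, due to Makarychev and Vakilian (2021), was $e^{O(p)}L$.

We also prove a matching hardness result: for all $1\le p\le\log_3L$, the best ratio achievable in polynomial time is $\Theta\big((L^{1/p}+2)^p\big)$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. In particular, the factor $e^{O(p)}$ disappears when $p^p\le L$, and yet no ratio of the form $O(L)+e^{O(p)}$ is possible.

## 1 Introduction

A clustering that is cheap on average can be expensive for a minority of the population. For this reason, Abbasi, Bhaskara, and Venkatasubramanian (2021) and Ghadiri, Samadi, and Vempala (2021) proposed to judge a clustering by the cost of its worst-off group. The same objective had appeared in robust optimization, with demand scenarios in place of groups (Anthony et al., 2010).

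**Definition 1 (Socially Fair $\ell_p$-Clustering).** An instance consists of clients $P$, candidate centers $F$, a metric $d$ on $P\cup F$, an integer $k\ge1$, and weight functions $w_1,\dots,w_\ell:P\to\mathbb R_{\ge0}$, one for each group. For $C\subseteq F$, let
$$\operatorname{cost}(C,w_j)=\sum_{u\in P}w_j(u)\,d(u,C)^p,\qquad \operatorname{fair-cost}(C)=\max_{j\in[\ell]}\operatorname{cost}(C,w_j).$$
The task is to minimize $\operatorname{fair-cost}(C)$ subject to $|C|\le k$.

By repeating groups, we assume that $\ell\ge16$. We write $L=\ln\ell/\ln\ln\ell$.

Anthony et al. obtained an $O(\log|P|+\log\ell)$-approximation for $p=1$. Makarychev and Vakilian (2021), working with $F=P$, obtained an $e^{O(p)}L$-approximation for all $p$; their analysis gives $O(16^pL)$. Chlamtáč, Makarychev, and Vakilian (2022) recovered the ratio $e^{O(p)}L$ as part of a result on cascaded norms.

There are two separate sources of hardness. Bhattacharya et al. (2014) ruled out a ratio of $o(L)$, assuming that NP has no subexponential-time algorithms. Also, singleton groups encode $k$-center, so a ratio below $2^p$ is NP-hard (Hsu and Nemhauser, 1979). These bounds leave open whether the two losses multiply or add.

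**Our Results.** We show that the answer lies strictly between these two possibilities.

**Theorem 2.** *There is a randomized polynomial-time algorithm that, for all $p\ge1$ and $\ell$, approximates socially fair $\ell_p$-clustering within a factor of*
$$O\big((L^{1/p}+2)^p+5^p\big).$$
*The hidden constant and the exponent of the running time are absolute.*

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Let $p=p(\ell)$ be computable in time $\mathrm{poly}(\ell)$ and satisfy $1\le p\le\log_2L$. Then it is NP-hard to approximate socially fair $\ell_p$-clustering within a factor of $c\,(L^{1/p}+2)^p$, even when $F=P$.*

If $p\le\log_3L$, then $5\le L^{1/p}+2$, and the two theorems match up to an absolute constant. Since $(L^{1/p}+2)^p\le L\exp(2p/L^{1/p})$, the ratio is $O(L)$ whenever $p^p\le L$. On the other hand, fix $A\ge3$ and take $p=\lfloor\log_AL\rfloor$. Then $A^p\le L$, while the lower bound is $\omega(L)$. This excludes every ratio of the form $O(L)+e^{O(p)}$.

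For $p>\log_3L$, Theorem 2 gives $O(5^p)$, so the optimal ratio is $e^{\Theta(p)}$. We do not determine the base of the exponent in this range. We conjecture that the term $5^p$ can be dropped from Theorem 2, but have not been able to prove it.

As in the algorithm of Makarychev and Vakilian, we round a strengthened LP to slightly more than $k$ centers and remove the surplus at random. The factor $L$ comes from a Poisson-type tail bound, and it multiplies the largest cost of a single removal. In their analysis, that cost is $e^{O(p)}$ times the optimum. We reduce it to twice the optimum, and pay for the losses from the triangle inequality separately.

To do so, we must send the clients of a removed center to precisely the location that the LP suggests. We therefore *merge* pairs of centers at locations that suit both. There may be no spare merges, so we cannot oversample and discard the conflicting ones. Instead, we avoid conflicts using the Lovász Local Lemma.

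**Related Work.** Ratios independent of $\ell$ are known with larger running times. Goyal and Jaiswal (2021) achieve $(3+\varepsilon)^p$ in time exponential in $k$. Ghadiri, Singh, and Vempala (2022) achieve $(5+2\sqrt6+\varepsilon)^p$ in time $n^{2^{O(p)}\ell^2}$ on $n$ points. For one group and fixed $p$, Byrka et al. (2026) achieve $(3^p+1)/2+\varepsilon$.

Our proofs adapt several known ideas. Balls and greedy filtering come from Lin and Vitter (1992) and Charikar et al. (2002). Chlamtáč et al. used round-or-cut for fair clustering. Nagarajan et al. (2013) viewed a center that serves two representatives as an edge of a graph. Our use of the Local Lemma follows the independent transversal argument of Alon (1988). In the hardness proof, the groups are in the spirit of Bhattacharya et al. and of the scenarios of Kasperski and Zieliński (2011), which consist of mutually inconsistent labels.

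## 2 Preliminaries

We write $d(u,C)=\min_{f\in C}d(u,f)$ and $y(S)=\sum_{f\in S}y_f$. We treat the numbers $d(u,f)^p$ as part of the input. Knowing them within a factor of $2$ would affect only the absolute constants. We use two known theorems.

**Theorem 4 (Moser and Tardos, 2010; Haeupler, Saha, and Srinivasan, 2011, Theorem 2.2).** *Consider finitely many independent random variables and a finite family of bad events determined by them. For an event $\mathcal E$, let $\Gamma(\mathcal E)$ be the set of bad events, other than $\mathcal E$, that share a variable with $\mathcal E$. Suppose that there are numbers $\chi(\mathcal E)\in(0,1)$ such that every bad event satisfies*
$$\Pr[\mathcal E]\le\chi(\mathcal E)\prod_{\mathcal E'\in\Gamma(\mathcal E)}(1-\chi(\mathcal E')).$$
*Then the resampling algorithm avoids all bad events after at most $\sum_{\mathcal E}\chi(\mathcal E)/(1-\chi(\mathcal E))$ resamplings in expectation. Every event $\mathcal E$ determined by the variables holds for the output with probability at most $\Pr[\mathcal E]\prod_{\mathcal E'\in\Gamma(\mathcal E)}(1-\chi(\mathcal E'))^{-1}$.*

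**Theorem 5 (Raz and Safra, 1997; Arora and Sudan, 2003; Dinur et al., 2011).** *There is an absolute constant $q$ such that, for every constant $b$, a 3SAT formula of size $m$ can be transformed in polynomial time into a system of constraints with the following properties. Each constraint involves at most $q$ variables, over an alphabet $\Sigma$ of size $(\ln m)^{O(1)}$. If the formula is satisfiable, so is the system. Otherwise, every assignment satisfies at most a $(\ln m)^{-b}$ fraction of the constraints.*

## 3 An LP Relaxation for Socially Fair $\ell_p$-Clustering

Let $z^*$ be the optimal cost. We guess it up to a factor of $2$ and scale the weights so that $1/2\le z^*\le1$ (see Appendix A).

Call a set $S\subseteq F$ *essential* if $S=F$ or $\operatorname{fair-cost}(F\setminus S)>1$. The variable $y_f$ indicates that $f$ is open, and $x_{uf}$ indicates that $f$ serves $u$. Write $\lambda_u=\sum_fd(u,f)^px_{uf}$. The relaxation is the following feasibility problem.

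$$
\begin{aligned}
&\textstyle\sum_f x_{uf}=1&&\forall u\in P&&(1)\\
&0\le x_{uf}\le y_f\le1&&\forall u\in P,\ f\in F&&(2)\\
&y(F)\le k&&&&(3)\\
&\textstyle\sum_u w_j(u)\lambda_u\le1&&\forall j\in[\ell]&&(4)\\
&y(S)\ge1&&\text{for all essential }S&&(5)
\end{aligned}
$$

Every solution that misses an essential set costs more than $1$. Hence an optimal solution satisfies (1)–(5). Constraint (5) plays the role of the ball constraints of Makarychev and Vakilian, but applies to arbitrary sets.

**Outline of the Algorithm.** Step 1 takes a point $(x,y)$ satisfying (1)–(4). It either finds a violated constraint (5), which we return to the ellipsoid method, or selects representatives and a set of permitted locations for each of them. Step 2 merges representatives in pairs so that at most $k$ centers remain. We use the following constants, which we have not optimized:
$$\theta=10^{-3},\qquad\eta=10^{-6},\qquad\gamma=10^{-12}.$$

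## 4 Step 1: Constructing the Permitted Locations

### 4.1 Overview

Replace each $f\in F$ by a half-open interval of length $y_f$. Let $\Omega$ be the disjoint union of these intervals, with length measure $\mu$. By (1)–(3), $1\le\mu(\Omega)\le k$. We identify each point $\omega\in\Omega$ with the center whose interval contains it. All subsets of $\Omega$ that we construct are unions of polynomially many half-open intervals.

Each representative $v$ will receive a set $U_v$ of measure $1$, made of a *ball* of measure $1-\gamma$ and a *tail* of measure $\gamma$. A center in the ball serves the clients of $v$ well. A center in the tail adds a *charge* to each group. We show that every single charge is at most $1$, and that so is the integral of all charges to a group.

### 4.2 Choosing Representatives

For a client $u$, take the intervals in order of distance from $u$, cutting the last one if necessary, until their total length is $1-\gamma$. Call the resulting set $B_u$, and let $R_u=\max_{\omega\in B_u}d(u,\omega)$. If $B_u$ and $B_v$ intersect, then $d(u,v)\le R_u+R_v$.

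**Claim 6.** *For every group $j$, $\sum_uw_j(u)R_u^p\le1/\gamma$.*

**Proof.** The centers at distance less than $R_u$ from $u$ have total $y$-value at most $1-\gamma$. By (1) and (2), $\lambda_u\ge\gamma R_u^p$. Now apply (4). ∎

**Algorithm 1: Choosing representatives.** Start with $V=\emptyset$. Process the clients $u$ in nondecreasing order of $R_u$.

1. If $\mu(B_u\cap B_v)\ge\gamma$ for some $v\in V$, add $u$ to the *cluster* $Q_v$ of one such $v$.
2. Otherwise, if $\mu(B_u\cap\bigcup_{v\in V}B_v)\le\eta$, define the *core* $K_u=B_u\setminus\bigcup_{v\in V}B_v$, let $Q_u=\{u\}$, and add $u$ to $V$.
3. Otherwise, call $u$ *scattered*.

The cores are pairwise disjoint. At every moment, their union equals the union of the balls of the representatives. Also, $R_v\le R_u$ for all $u\in Q_v$.

A scattered client belongs to no cluster. We protect it with three representatives.

**Lemma 7.** *We can efficiently find a family $\mathcal G$ of three-element subsets of $V$ such that each representative lies in at most $3/\eta$ of them, and the following holds. For every scattered $u$, there is a triple in $\mathcal G$ such that $d(u,\omega)\le5R_u$ for every $v$ in the triple and every $\omega\in B_v$.*

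**Proof.** Go through the scattered clients in the same order, and select a client if its ball misses all previously selected balls.

For a selected client $s$, let $m_{sv}=\mu(B_s\cap K_v)$ if $v\in V$ precedes $s$, and $m_{sv}=0$ otherwise. Since $s$ is scattered, $m_{sv}<\gamma$ and $m_s:=\sum_vm_{sv}>\eta$. Since the selected balls are disjoint, $\sum_sm_{sv}\le1$.

The matrix $(3m_{sv}/m_s)$ therefore has entries in $[0,1]$, row sums $3$, and column sums at most the integer $3/\eta$. By integrality of flows, we can find a $0/1$ matrix with these properties whose support lies within that of $(m_{sv})$. Its rows define $\mathcal G$.

The ball of a scattered client $u$ meets the ball of a selected client $s$ with $R_s\le R_u$. For each $v$ in the triple of $s$, the ball $B_v$ meets $B_s$, and $R_v\le R_s$. Thus $d(u,\omega)\le R_u+2R_s+2R_v\le5R_u$ for $\omega\in B_v$. ∎

### 4.3 Choosing Tails

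Call $u\in Q_v$ *inner* if $\mu(B_v\setminus B_u)<\gamma$, and *outer* otherwise. Let $a_u=R_u$ for inner clients and $a_u=2R_u$ for outer clients. Define
$$\phi_v(f)=\min_{u\in Q_v}\big(a_u+d(u,f)\big).$$
This function acts as the distance to a virtual point that lies within $a_u$ of every $u\in Q_v$. The construction is the one-point extension from the theory of hyperconvex spaces (Aronszajn and Panitchpakdi, 1956).

**Claim 8.** *For all $u\in Q_v$ and $f\in F$, $|d(u,f)-\phi_v(f)|\le a_u$.*

**Proof.** We first check that $d(u,u')\le a_u+a_{u'}$ for all $u,u'\in Q_v$. If one of them, say $u$, is inner, then $\mu(B_v\setminus B_u)<\gamma\le\mu(B_v\cap B_{u'})$. So $B_u$ meets $B_{u'}$, and $d(u,u')\le R_u+R_{u'}$. If both are outer, then $d(u,u')\le R_u+2R_v+R_{u'}\le2R_u+2R_{u'}$.

Now let $u'$ attain the minimum in $\phi_v(f)$. Then $d(u,f)\le a_u+a_{u'}+d(u',f)=a_u+\phi_v(f)$. The inequality $\phi_v(f)\le a_u+d(u,f)$ holds by definition. ∎

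The tail $T_v$ is a subset of $\Omega\setminus B_v$ of measure $\gamma$, taken greedily in nondecreasing order of $\phi_v$. Let $U_v=B_v\cup T_v$, and let $\rho_v$ be the maximum of $\phi_v$ on $T_v$. Define the *jump* of a client $u\in Q_v$ and the *charge* to group $j$ by
$$J_u(\omega)=\max\{\phi_v(\omega)-a_u,\,0\},\qquad c_j(v,\omega)=\sum_{u\in Q_v}w_j(u)J_u(\omega)^p.$$
Claim 8 gives
$$J_u(\omega)\le d(u,\omega)\le2a_u+J_u(\omega).\tag{6}$$

**Claim 9.** *If $u\in Q_v$ is outer, then $d(u,\omega)\le5R_u$ for all $\omega\in T_v$.*

**Proof.** The two balls have equal measure, so $\mu(B_u\setminus B_v)=\mu(B_v\setminus B_u)\ge\gamma$. On $B_u$ we have $\phi_v\le a_u+R_u=3R_u$. Hence $\rho_v\le3R_u$, and $d(u,\omega)\le a_u+\rho_v\le5R_u$. ∎

**Lemma 10.** *For every group $j$, $\sum_{v\in V}\int_{T_v}c_j(v,\omega)\,d\mu(\omega)\le1$.*

**Proof.** Fix $u\in Q_v$. Let $X_u\subseteq\Omega$ consist of a piece of length $x_{uf}$ from the interval of each $f$. Then $\mu(X_u)=1$, so $\mu(X_u\setminus B_v)\ge\gamma$.

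Since $J_u$ is a nonnegative, nondecreasing function of $\phi_v$, the tail minimizes $\int J_u^p\,d\mu$ among subsets of $\Omega\setminus B_v$ of measure at least $\gamma$. By (6),
$$\int_{T_v}J_u^p\,d\mu\le\int_{X_u\setminus B_v}J_u^p\,d\mu\le\int_{X_u}d(u,\omega)^p\,d\mu=\lambda_u.$$
Multiply by $w_j(u)$, sum over the disjoint clusters, and apply (4). ∎

**Lemma 11.** *Let $S_v=\{f\in F:\phi_v(f)<\rho_v\}$. Then $y(S_v)<1$. If $S_v$ is not essential, then $c_j(v,\omega)\le1$ for all $j$ and all $\omega\in T_v$.*

**Proof.** The intervals of the centers in $S_v$ lie in $U_v$. They miss the part of $T_v$ on which $\phi_v=\rho_v$, and this part has positive measure. So $y(S_v)<1$.

By Claim 8, $d(u,f)\ge\rho_v-a_u$ for all $u\in Q_v$ and $f\notin S_v$. Thus $J_u(\omega)\le d(u,F\setminus S_v)$ for $\omega\in T_v$. If $S_v$ is not essential, then $c_j(v,\omega)\le\operatorname{cost}(F\setminus S_v,w_j)\le1$. ∎

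We test each $S_v$ directly. An essential $S_v$ gives a violated constraint (5). From now on, we assume that no $S_v$ is essential; Appendix A explains how to reach such a point.

### 4.4 Relating the Cost to the Charges

A *placement* chooses a point $\omega_v\in U_v$ for each $v\in V$ and opens the corresponding centers. It *displaces* $v$ if $\omega_v\in T_v$. It is *valid* if no triple of $\mathcal G$ is entirely displaced. Its total charge to group $j$ is
$$Z_j=\sum_{v\text{ displaced}}c_j(v,\omega_v).$$

**Lemma 12.** *The centers $C$ of a valid placement satisfy*
$$\operatorname{cost}(C,w_j)\le5^p/\gamma+\big(Z_j^{1/p}+2\gamma^{-1/p}\big)^p.$$

**Proof.** If $v$ is not displaced and $u\in Q_v$, then $d(u,C)\le R_u+2R_v\le3R_u$. Scattered clients, and outer clients of displaced representatives, have $d(u,C)\le5R_u$ by Lemma 7 and Claim 9. By Claim 6, all these clients together contribute at most $5^p/\gamma$.

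Every remaining client $u$ is an inner client of a displaced $v$. By (6), $d(u,C)\le J_u(\omega_v)+2R_u$. Minkowski's inequality and Claim 6 bound their contribution by the second term. ∎

## 5 Step 2: Merging Representatives

A *merge* consists of two distinct representatives $v,v'$ and a point $\omega\in U_v\cap U_{v'}$. Placing both representatives at $\omega$ saves one center. We need at least $|V|-k$ merges on disjoint pairs.

Let $E_v=U_v\setminus K_v$, so that $\mu(E_v)\le\eta+\gamma\le2\eta$. Since the cores are disjoint, a point of $U_v$ that lies in another core belongs to $E_v$.

### 5.1 Choosing Hosts

Representatives whose cores are in high demand would cause too many conflicts under random sampling. We call them *hosts* and reserve one merge for each. For $H\subseteq V$ and $v\in V$, let
$$A_v=K_v\cap\bigcup_{v'\in V\setminus H}E_{v'}.$$

**Lemma 13.** *We can efficiently find a set $H$ such that $\mu(A_v)\ge\theta$ for all $v\in H$ and $\mu(A_v)\le3\theta$ for all $v\notin H$.*

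**Proof.** Start with $H=\emptyset$. While some $v$ violates its condition, switch its membership in $H$. Consider the potential $2\theta|H|+\sum_{v\notin H}\mu(A_v)$, which is nonnegative and initially at most $|V|$.

Adding $v$ removes a term larger than $3\theta$ from the sum and increases no other term. So the potential drops by at least $\theta$.

Removing $v$ does not change $A_v$, so it adds a term smaller than $\theta$. The other terms grow by at most $\mu(E_v)\le2\eta$ in total. So the potential drops by at least $\theta-2\eta$. The process therefore stops after $O(|V|)$ steps. ∎

### 5.2 Randomized Rounding

Fix this $H$. Let $V'=V\setminus H$ and $N=\max\{|V'|-k,0\}$. The *owners* of a point $\omega$ are the representatives $v\in V'$ with $\omega\in U_v$. Let $n(\omega)$ be their number, and put
$$\Omega_2=\{\omega:n(\omega)\ge2\},\qquad W=\int_{\Omega_2}n\,d\mu.$$
Each $U_v$ has measure $1$, and $\mu(\Omega)\le k$. Hence $|V'|-k\le\int_\Omega(n-1)\,d\mu\le W$, and so $N\le W$.

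We create $|H|+N\ge|V|-k$ *slots*. Each slot independently draws a merge.

- The slot of a host $h$ draws $\omega$ uniformly from $A_h$. It merges $h$ with the first owner of $\omega$, at $\omega$.
- Each of the other $N$ slots draws $\omega\in\Omega_2$ with density $n(\omega)/W$. It merges a uniformly random pair of owners of $\omega$, at $\omega$.

The endpoints of our sets cut $\Omega$ into polynomially many intervals, and only the interval containing $\omega$ matters. So each slot has an explicit finite distribution.

For $v\in V'$ and $A\subseteq\Omega$, let $\nu_v(A)$ be the expected number of slots that merge $v$ at a point of $A$. Let $\kappa=2+1/\theta=1002$.

**Lemma 14.** *For every $v\in V'$ and every measurable $A$, we have $\nu_v(A)\le\kappa\,\mu(A)$ and $\nu_v(\Omega)\le0.01$.*

**Proof.** At a point of $U_v\cap\Omega_2$, the $N$ ordinary slots contribute density $N\cdot\frac{n(\omega)}W\cdot\frac2{n(\omega)}\le2$. Elsewhere they contribute nothing. The sets $A_h$ are disjoint and have measure at least $\theta$. So the host slots contribute density at most $1/\theta$, and only on $E_v$. This proves the first bound.

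A point of $K_v\cap\Omega_2$ has a second owner, and hence lies in $A_v$. Thus $\mu(U_v\cap\Omega_2)\le3\theta+2\eta$, and
$$\nu_v(\Omega)\le2(3\theta+2\eta)+2\eta/\theta\le0.01.\qquad∎$$

Two distinct slots *conflict* if their merges share a representative, or if each of them displaces a member of the same triple of $\mathcal G$.

**Theorem 15.** *In expected polynomial time, we can find a valid placement that opens at most $k$ centers. With probability at least $1-1/\ell$, it satisfies $Z_j\le1340L$ for all $j$.*

**Proof.** Let $\mathcal E_{ii'}$ be the event that slots $i$ and $i'$ conflict. Fix the merge of slot $i$. It involves at most two members of $V'$. A host appears only in its own slot and is never displaced. So a conflicting slot must either use one of these members, or displace one of the at most $12/\eta$ representatives that share a triple with them. By Lemma 14,
$$\sum_{i'\ne i}\Pr[\mathcal E_{ii'}]\le2\cdot0.01+\frac{12}{\eta}\,\kappa\gamma<\frac18.$$

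Discard events of probability zero, and set $\chi(\mathcal E)=2\Pr[\mathcal E]$. The product of $1-\chi(\mathcal E)$ over the events involving a given slot is at least $3/4$. Since $(3/4)^2>1/2$, Theorem 4 applies and gives conflict-free merges.

Perform these merges, and place every other representative anywhere in its ball. The merged pairs are disjoint, so at most $|V|-|H|-N\le k$ centers are open. One merge displaces at most two representatives, so an entirely displaced triple would give a conflict. Thus the placement is valid.

Now fix a group $j$. Let $Y_i$ be the total charge to $j$ of the representatives displaced by slot $i$. Then $Z_j=\sum_iY_i$, and $0\le Y_i\le2$ by Lemma 11. Write $\mathbf E$ for expectation under independent draws, and $\mathbf E'$ for expectation under the output distribution. By Lemmas 14 and 10,
$$\sum_i\mathbf E[Y_i]=\sum_{v\in V'}\int_{T_v}c_j(v,\omega)\,d\nu_v(\omega)\le\kappa.$$

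Let $I$ be a set of slots. By Theorem 4, every joint outcome of these slots is at most $(4/3)^{|I|}$ times as likely in the output as under independent draws. Therefore
$$\mathbf E'\Big[\prod_{i\in I}Y_i\Big]\le\prod_{i\in I}\frac43\,\mathbf E[Y_i].$$

Let $\beta=\ln\ell>1$, so that $\beta^L=\ell$. By convexity, $\beta^{Y_i/2}\le1+\beta Y_i/2$. Expanding the product below and bounding it term by term, we get
$$\mathbf E'\big[\beta^{Z_j/2}\big]\le\mathbf E'\prod_i\Big(1+\frac\beta2Y_i\Big)\le\prod_i\Big(1+\frac{2\beta}3\mathbf E[Y_i]\Big)\le e^{2\kappa\beta/3}=\ell^{668}.$$
By Markov's inequality, $Z_j>1340L$ with probability at most $\ell^{668}/\ell^{670}=\ell^{-2}$. A union bound over the groups completes the proof. ∎

**Algorithm 2: Socially fair $\ell_p$-clustering.**

1. Guess the optimum and scale the weights.
2. Use the ellipsoid method, with Step 1 as the oracle, to find $(x,y)$ that satisfies (1)–(4) and for which no $S_v$ is essential.
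3. Compute the triples $\mathcal G$ and the hosts $H$.
4. Draw a merge for each slot. While two slots conflict, redraw both.
5. Return the centers of the resulting placement.

**Proof of Theorem 2.** Appendix A shows that lines 1 and 2 take polynomial time. By Theorem 15, the algorithm returns at most $k$ centers, and $Z_j\le1340L\le L/\gamma$ for all $j$ with probability at least $15/16$. In that case, Lemma 12 and $z^*\ge1/2$ give
$$\operatorname{fair-cost}(C)\le\frac2\gamma\Big(5^p+(L^{1/p}+2)^p\Big)z^*.$$
Cutting off long runs and repeating makes the running time polynomial in the worst case and the failure probability exponentially small. ∎

## 6 Hardness of Approximation

The hard instance consists of small stars of radius $\delta\approx L^{-1/p}$, some of which must be left without a center. A good solution serves every leaf of such a star at distance $1$. If the formula is unsatisfiable, then every solution either leaves too many stars empty or makes $\Omega(L)$ leaves from one group travel distance $1+2\delta$.

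To keep the number of groups polynomial, we use a standard consequence of pairwise independence.

**Claim 16.** *Given an integer $t\ge1$ and a set of size $D$, we can efficiently construct at most $4D^2$ subsets of it, called blocks, each of size at most $3t^8$, with the following property. For any $t$ subsets of size at least $t^{-7}D$ each, some block meets all of them.*

**Proof.** If $D\le3t^8$, use the whole set. Otherwise, embed the set in $\mathbb F_r$ for a prime $r\in[D,2D]$. The blocks are its intersections with the progressions $\{\alpha+i\alpha':0\le i<3t^8\}$.

For random $\alpha,\alpha'$, the terms are uniform and pairwise independent. Each of the $t$ subsets receives at least $3t/2$ terms in expectation. By Chebyshev's inequality, it receives none with probability at most $2/(3t)$. Now take a union bound. ∎

### 6.1 The Construction

Take a formula of sufficiently large size $m$, and let $t=\lceil\ln m/\ln\ln m\rceil$. Theorem 5 gives a constraint system with $|\Sigma|\le t^{O(1)}$ and soundness at most $t^{-12q-6}$. We may assume that each constraint is satisfiable on its own.

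Repeat each constraint $2q$ times, and let $X$ be the resulting set of constraints. For a variable $i$, let $X_i$ be the set of constraints containing it, and let $D_i=|X_i|>0$. Then $\sum_iD_i\le q|X|$. Apply Claim 16 to each $X_i$.

**Points.** Give variable $i$ exactly $D_i/(2q)$ *ports*, so that there are at most $|X|/2$ ports in total. For each port $\pi$ and symbol $a\in\Sigma$, create a *label point* $g_{\pi,a}$.

For each constraint $x$ and each assignment $\sigma$ of its variables that satisfies it, create a *star*. The star has a *hub*, and one *leaf* $u_{x,\sigma,\pi}$ for each port $\pi$ of each variable $i$ of $x$. Join this leaf to the hub by an edge of length $\delta$, and to $g_{\pi,\sigma(i)}$ by an edge of length $1$.

Let $P=F$ be the set of all these points, with the shortest-path metric truncated at $2$. Let $M$ be the number of stars, and set $k=M-|X|/2$.

**Groups.** There are two types.

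1. For each constraint, the hubs of its stars form a group with weights $t^{-2}$.
2. Take a variable $i$, a port $\pi$ of $i$, and a block of $X_i$. Consider the leaves $u_{x,\sigma,\pi}$ with $x$ in the block. Any $t$ of them with pairwise distinct values $\sigma(i)$ form a group with unit weights.

There are at most $m^{O(1)}(3t^8|\Sigma|^q)^t\le m^{c_0}$ groups, for an absolute integer $c_0\ge2$. Repeat groups so that $\ell=m^{c_0}$. Then $L=(c_0+o(1))t$, and hence
$$t\le L\le2c_0t\le t^2.$$
Finally, let $p=p(\ell)$, and choose a rational $\delta$ with $1/(2L)\le\delta^p\le1/L$. Since $2^p\le L$, we have $\delta\le1/2$. The construction takes polynomial time.

### 6.2 Analysis

**Lemma 17.** *If the formula is satisfiable, then some solution has fair cost at most $2$.*

**Proof.** Let $\sigma^*$ satisfy all constraints. For each constraint, close the hub of the star that agrees with $\sigma^*$, and open all other hubs. Also open $g_{\pi,\sigma^*(i)}$ for every port $\pi$ of every variable $i$. This uses at most $M-|X|+|X|/2=k$ centers.

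A group of type 1 costs at most $t^{-2}2^p\le1$. In a group of type 2, at most one leaf has a closed hub, and that leaf is at distance $1$ from an open label point. So the group costs at most $1+t\delta^p\le2$. ∎

**Lemma 18.** *If the formula is unsatisfiable, then every solution has fair cost at least $t(1+2\delta)^p$.*

**Proof.** Suppose that $|C|\le k$ and $\operatorname{fair-cost}(C)<t(1+2\delta)^p$. This bound is at most $t2^p\le t^3$.

Call a star *empty* if it contains no point of $C$. The hub of an empty star is at distance at least $1$ from $C$. The groups of type 1 thus show that each constraint has at most $t^5$ empty stars.

Let $X'$ be the set of constraints that have an empty star, and let $g$ be the number of label points in $C$. Since $|C|\le M-|X|/2$, at least $|X|/2+g$ stars are empty. Hence
$$|X'|\ge\frac{|X|}{2t^5}\qquad\text{and}\qquad g\le t^5|X|.$$
For each $x\in X'$, fix an assignment $\sigma_x$ whose star is empty.

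For each variable $i$, let $\pi_i$ be a port of $i$ with the fewest open label points, and let $G_i=\{a:g_{\pi_i,a}\in C\}$. Then
$$\sum_iD_i|G_i|\le2qg\le2qt^5|X|.\tag{7}$$

Fix $i$. Give a constraint $x\in X'\cap X_i$ the *color* $\sigma_x(i)$ if this symbol is not in $G_i$. Consider the leaf $u_{x,\sigma_x,\pi_i}$ of a colored constraint. As $1+2\delta\le2$, the only points at distance less than $1+2\delta$ from it are its label point and the points of its star. None of these is in $C$. Therefore no block of $X_i$ contains $t$ different colors, since otherwise a group of type 2 would cost at least $t(1+2\delta)^p$.

Call a color *frequent* if it is used at least $t^{-7}D_i$ times, and *rare* otherwise. There are at most $t^7$ frequent colors. Moreover, fewer than $2t^{-6}D_i$ constraints have a rare color. Otherwise, we could greedily combine rare color classes into $t$ disjoint sets, each of size in $[t^{-7}D_i,\,2t^{-7}D_i)$. By Claim 16, some block would meet all of them and so contain $t$ colors.

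Let $\Lambda_i$ consist of $G_i$ and the frequent colors of $i$. Delete from $X'$ the constraints that have a rare color for some variable; there are at most $2qt^{-6}|X|$ of them. Also delete those that contain a variable with $|G_i|>t^{11}$; by (7), there are at most $2qt^{-6}|X|$ of them.

For large $t$, at least $|X|/(4t^5)$ constraints remain. Every variable $i$ of a remaining constraint $x$ satisfies $\sigma_x(i)\in\Lambda_i$ and $|\Lambda_i|\le t^{12}$.

Assign to each variable an independent uniform symbol from $\Lambda_i$, or any symbol if $\Lambda_i$ is empty. In expectation, this satisfies at least a $t^{-12q}/(4t^5)>t^{-12q-6}$ fraction of the constraints. This contradicts the soundness of the system. ∎

**Proof of Theorem 3.** By Lemmas 17 and 18, it is NP-hard to distinguish an optimum of at most $2$ from an optimum of at least $t(1+2\delta)^p$. Since $\delta\ge2^{-1/p}L^{-1/p}$, the gap is at least
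$$\frac t4\big(1+2L^{-1/p}\big)^p=\frac t{4L}\big(L^{1/p}+2\big)^p\ge\frac1{8c_0}\big(L^{1/p}+2\big)^p.$$
The theorem follows with $c=1/(9c_0)$. ∎

## Appendix A Guessing the Optimum and Solving the LP

We guess the optimum as Makarychev and Vakilian do. A solution of cost zero must open every client of positive weight, so we can test directly whether $z^*=0$.

Otherwise, let $w_j(u)d(u,f)^p$ be the largest term in the cost of the worst-off group in an optimal solution. This term lies between $z^*/|P|$ and $z^*$. Hence one of the polynomially many numbers
$$z=2^iw_j(u)d(u,f)^p,\qquad0\le i\le\lceil\log_2|P|\rceil,$$
lies in $[z^*,2z^*]$. For each positive candidate $z$, we divide the weights by $z$ and run the algorithm. We return the cheapest solution found.

Constraints (1)–(5) define a bounded polytope, and each has polynomial encoding length. Given a separation oracle, the ellipsoid method finds a point of the polytope or proves it empty using polynomially many queries (Grötschel, Lovász, and Schrijver, 1988).

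We answer a query $(x,y)$ as follows. If one of (1)–(4) is violated, we return it. Otherwise, we run Step 1. If some $S_v$ is essential, we return the constraint $y(S_v)\ge1$, which is violated by Lemma 11. If none is essential, we stop the ellipsoid method and proceed to Step 2.

All answers given before we stop are correct answers of a separation oracle. So in polynomial time we either reach Step 2 or prove that the polytope is empty, in which case we discard $z$. The latter cannot happen when $z\ge z^*$.
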